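# Ingham's Tauberian theorem from one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the form of Ingham's Tauberian theorem stated by Bringmann, Jennings-Shaffer and Mahlburg. One residue calculation gives a truncated Perron formula for non-negative coefficients, whose error is bounded by an integral over the same segment as the main term. After rescaling, both integrands tend to a Gaussian, and dominated convergence finishes the proof.

## 1. Introduction

We prove the following result, which is Theorem 1.1 of [1], with no additional hypotheses.

**Theorem 1.** *Let $B(q)=\sum_{n\ge0}b_nq^n$ have non-negative coefficients and radius of convergence at least one. Let $\lambda,\alpha,\beta,\gamma$ be real with $\gamma>0$, and write*
$$F(z)=B(e^{-z}),\qquad L(t)=\log(1/t)^\alpha\,t^\beta .$$
*Suppose that*
$$F(t)\sim\lambda L(t)e^{\gamma/t}\qquad(t\to0^+),\tag{1}$$
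*and that, for every $\Delta>0$,*
$$F(z)\ll_\Delta L(|z|)\,e^{\gamma/|z|}\qquad(z\to0,\ \ |\operatorname{Im}z|\le\Delta\operatorname{Re}z).\tag{2}$$
*Then, as $N\to\infty$,*
$$\sum_{n=0}^N b_n\sim\frac{\lambda\,\gamma^{\frac\beta2-\frac14}(\log N)^\alpha}{2^{\alpha+1}\sqrt\pi\,N^{\frac\beta2+\frac14}}\,e^{2\sqrt{\gamma N}}.\tag{3}$$
*If the $b_n$ are weakly increasing, then also*
$$b_N\sim\frac{\lambda\,\gamma^{\frac\beta2+\frac14}(\log N)^\alpha}{2^{\alpha+1}\sqrt\pi\,N^{\frac\beta2+\frac34}}\,e^{2\sqrt{\gamma N}}.\tag{4}$$

Necessarily $\lambda\ge0$. The proof also covers $\lambda=0$, if "$\sim\lambda X$" is read as "$=(\lambda+o(1))X$".

### Previous work

The proof in [1] checks the hypotheses of Ingham's general theorem [8, Theorems 1 and 1′] and then quotes it. All the Tauberian work therefore lies in Ingham's theorem, of which Korevaar gives an exposition in [9, §IV.21]. This is the simplest earlier proof of Theorem 1 that I know. It follows the Wiener–Ikehara pattern: one evaluates smoothed averages of the summatory function by the saddle-point method, and then removes the smoothing by monotonicity, with separate upper and lower estimates.

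Two other lines of work are close.

- Feigin and Yashchin [6] and Chaganty and Sethuraman [2] obtain related asymptotics by exponential tilting and probabilistic limit theorems.
- Mukhametzhanov and Zhiboedov [10, §§4–5], using methods of Subhankulov [12], prove a version with a remainder term for modular-invariant partition functions. They bound the mass of short intervals, subtract a model density, and use a weighted Perron integral. Modular invariance gives much more information than (1) and (2).

### What is new

The contribution is the proof, which is complete in Sections 2 and 3. It replaces the whole smoothing and unsmoothing argument by one pointwise inequality, (6) below, summed against the coefficients. As a result:

- No preliminary bound for partial sums or short-interval sums is needed.
- The upper and lower estimates are obtained together, and different partial sums are never compared.
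- The saddle-point integral is not split into ranges.
- No Fourier inversion theorem, local limit theorem, extremal function or other Tauberian theorem is used.

Beyond calculus, we use only the residue theorem, dominated convergence, and the following textbook fact.

**Vitali's theorem** [13, §5.21]. *If a uniformly bounded sequence of holomorphic functions on a domain converges on a set with a limit point in that domain, then it converges locally uniformly on the domain.*

Section 4, which is not needed for Theorem 1, shows that the same proof handles general growth rates. Its brevity therefore does not come from specializing to $e^{\gamma/t}$.

The individual devices have precedents. The weight $T^2-y^2$ is of the kind used by Newman [11], and it occurs in this form in [10, (5.3)]. Bounding a Perron error by a positive kernel is a known technique; see [5, Lemma 2]. Sharp inequalities of this type use the extremal functions of Graham and Vaaler [7]; see Chirre and Helfgott [3]. The passage from real to imaginary arguments is familiar from moment generating functions [4].

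## 2. A Perron formula for non-negative coefficients

For $T\ge2$ put
$$W(y)=\frac{T^2-y^2}{(T^2+1)(1+iy)}.$$

**Lemma 2.** *There is an absolute constant $C$ with the following property. Let $b_n\ge0$ and $u_n\in\mathbb R$, and suppose that $H(s)=\sum_n b_ne^{u_ns}$ converges at $s=1$. Then, for every $T\ge2$,*
$$\Bigg|\sum_{u_n\ge0}b_n-\frac1{2\pi}\int_{-T}^{T}W(y)H(1+iy)\,dy\Bigg|\le\frac CT\int_{-T}^{T}|H(1+iy)|\,dy.\tag{5}$$

*Proof.* Let $u$ be real. Integrate $\frac1{2\pi}W(y)e^{iuy}$ over $[-T,T]$, and close the contour by the upper semicircle if $u\ge0$ and by the lower one if $u<0$. The only pole is $y=i$. It is enclosed exactly when $u\ge0$, and it then contributes $e^{-u}$.

On the semicircle $y=Te^{\pm i\theta}$, $0\le\theta\le\pi$, we have
$$|T^2-y^2|=2T^2\sin\theta,\qquad |1+iy|\ge T/2,\qquad |e^{iuy}|=e^{-T|u|\sin\theta}.$$
Since $2\theta/\pi\le\sin\theta\le\theta$ on $[0,\pi/2]$, the integral over the semicircle has modulus at most
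$$\frac4\pi\int_0^{\pi/2}\theta\,e^{-2T|u|\theta/\pi}\,d\theta\le\pi\min\big(1,(Tu)^{-2}\big).$$

Now consider
$$K(x)=\int_{-1}^1(1-|y|)^2e^{ixy}\,dy=\frac{4(x-\sin x)}{x^3},\qquad K(0)=\frac23 .$$
This function is continuous and strictly positive on $\mathbb R$, and $K(x)\sim4x^{-2}$ as $|x|\to\infty$. So $\pi\min(1,x^{-2})\le CK(x)$ for an absolute constant $C$. Taking $x=Tu$, we obtain
$$\Bigg|e^{-u}\mathbf 1_{u\ge0}-\frac1{2\pi}\int_{-T}^TW(y)e^{iuy}\,dy\Bigg|\le\frac CT\int_{-T}^T\Big(1-\frac{|y|}T\Big)^2e^{iuy}\,dy.\tag{6}$$

Put $u=u_n$, multiply by $b_ne^{u_n}\ge0$, and sum over $n$. Summation and integration may be interchanged because $\sum b_ne^{u_n}<\infty$. Both occurrences of $e^{iuy}$ become $H(1+iy)$, and (5) follows from $(1-|y|/T)^2\le1$. ∎

## 3. Proof of Theorem 1

For large $N$ put
$$t=\sqrt{\gamma/N},\qquad \sigma=(\gamma N)^{1/4},\qquad M=L(t)e^{2\sigma^2},$$
so that $Nt=\gamma/t=\sigma^2$. For $\operatorname{Re}w>-\sigma$ define the holomorphic function
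$$G_N(w)=\frac{F(ts)\,e^{Nts}}{M}=\frac1M\sum_{n\ge0}b_ne^{t(N-n)s},\qquad\text{where } s=1+\frac w\sigma .$$
Note that $L(tr)/L(t)\to r^\beta$ uniformly for $r$ in compact subsets of $(0,\infty)$.

**Step 1: the limit.** For fixed real $w$ we have $s\to1$, so (1) gives
$$G_N(w)=(\lambda+o(1))\,e^{\sigma^2(1/s+s-2)}=(\lambda+o(1))\,e^{w^2/s}\longrightarrow\lambda e^{w^2}.$$
If $a$ is real and $|\operatorname{Re}w|<1$, then $|e^{aw}|\le e^a+e^{-a}$. Since $b_n\ge0$, it follows that in this strip
$$|G_N(w)|\le G_N(1)+G_N(-1)=O(1).$$
By Vitali's theorem and the identity theorem, $G_N(w)\to\lambda e^{w^2}$ throughout the strip. In particular,
$$G_N(iv)\longrightarrow\lambda e^{-v^2}\qquad\text{for every real }v.\tag{7}$$

**Step 2: a majorant.** Fix $T\ge2$. Let $w=iv$ with $|v|\le T\sigma$, and put $r=|s|$. Then $1\le r^2=1+v^2/\sigma^2\le1+T^2$, and so
$$\sigma^2\Big(1-\frac1r\Big)=\frac{v^2}{r(r+1)}\ge\frac{v^2}{2(1+T^2)}.$$
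The point $ts$ lies in the sector of (2) with $\Delta=T$, and it tends to $0$ uniformly in $v$. Hence, for all large $N$,
$$|G_N(iv)|\ll_T\frac{L(tr)}{L(t)}\,e^{\sigma^2(1/r-1)}\ll_T\exp\Big(-\frac{v^2}{2(1+T^2)}\Big)\qquad(|v|\le T\sigma).\tag{8}$$

**Step 3: conclusion.** Apply Lemma 2 with $u_n=t(N-n)$, substitute $y=v/\sigma$, and multiply by $\sigma/M$:
$$\Bigg|\frac\sigma M\sum_{n=0}^Nb_n-\frac1{2\pi}\int_{-T\sigma}^{T\sigma}W\Big(\frac v\sigma\Big)G_N(iv)\,dv\Bigg|\le\frac CT\int_{-T\sigma}^{T\sigma}|G_N(iv)|\,dv .$$
We have $|W|\le1$ on $[-T,T]$, and $W(v/\sigma)\to T^2/(T^2+1)$ for each $v$. By (7) and (8), dominated convergence applies to both integrals. Since $\int_{\mathbb R}e^{-v^2}dv=\sqrt\pi$, it gives
$$\limsup_{N\to\infty}\Bigg|\frac\sigma M\sum_{n=0}^Nb_n-\frac{T^2}{T^2+1}\cdot\frac{\lambda}{2\sqrt\pi}\Bigg|\le\frac{C\lambda\sqrt\pi}{T}.$$
The $T$-dependent constant in (8) served only to justify this limit and does not appear in it. We may therefore let $T\to\infty$, obtaining
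$$\sum_{n=0}^Nb_n\sim\frac{\lambda M}{2\sqrt\pi\,\sigma}.$$
This is (3), because $\sigma=(\gamma N)^{1/4}$ and $M\sim2^{-\alpha}(\log N)^\alpha(\gamma/N)^{\beta/2}e^{2\sqrt{\gamma N}}$.

Finally, suppose that the $b_n$ are weakly increasing. As in [1], consider $(1-q)B(q)$. Its coefficients are non-negative, and their sum up to index $N$ is $b_N$. Since $1-e^{-z}\sim z$, it satisfies (1) and (2) with $\beta+1$ in place of $\beta$. Formula (3) for this series is (4). ∎

## 4. General growth rates

The exponent $\gamma/t$ entered only through the two computations in Steps 1 and 2. Redoing them gives the following version of Ingham's general theorem.

**Theorem 3.** *Let $\mu$ be a positive Borel measure on $[0,\infty)$ such that $F(z)=\int e^{-z\xi}\,d\mu(\xi)$ converges for $\operatorname{Re}z>0$. Let $\varphi\in C^3(0,h)$ and $\chi\in C^1(0,h)$ be real, with $\varphi''>0$ and $\chi>0$. Assume that, as $t\to0^+$:*

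- (a) *$t^2\varphi''(t)\to\infty$;*
- (b) *$t\varphi''(t)\le-k\varphi'(t)$ for some constant $k>0$;*
- (c) *$\varphi'''/\varphi''$ and $\chi'/\chi$ are both $o(\sqrt{\varphi''})$.*

*Put $E=\chi e^\varphi$. Suppose that $F(t)\sim E(t)$ as $t\to0^+$, and that $F(z)\ll_\Delta E(|z|)$ as $z\to0$ in each sector $|\operatorname{Im}z|\le\Delta\operatorname{Re}z$. Then, with $x=-\varphi'(t)$,*
$$\mu([0,x])\sim\frac{E(t)\,e^{xt}}{t\sqrt{2\pi\varphi''(t)}}\qquad(t\to0^+).$$

*Proof.* Let $t\to0^+$ along any sequence, and put
$$\sigma=t\sqrt{\varphi''(t)/2},\qquad M=E(t)e^{xt},\qquad G_t(w)=\frac{F(ts)e^{xts}}M,\qquad s=1+\frac w\sigma .$$
By (a), $\sigma\to\infty$.

*The limit.* Let $\rho=(\varphi'')^{-1/2}$. By (c), $\rho'\to0$ and $\chi'/\chi=o(1/\rho)$. For fixed real $w$ we have $ts-t=\sqrt2\,w\rho(t)=o(t)$. Hence $\rho(\tau)\sim\rho(t)$ uniformly for $\tau$ between $t$ and $ts$, and consequently $\chi(ts)\sim\chi(t)$. By Taylor's formula, for some such $\tau$,
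$$\varphi(ts)-\varphi(t)+x(ts-t)=w^2\,\frac{\rho(t)^2}{\rho(\tau)^2}\longrightarrow w^2 .$$
Thus $G_t(w)\to e^{w^2}$. Positivity and Vitali's theorem give $G_t(iv)\to e^{-v^2}$, as in Step 1.

*The majorant.* By (a) and (b), $\sqrt{\varphi''}=o(|\varphi'|)$. So (c) gives $(\log E)'\le\varphi'/2$ near $0$. By (b), the function $-\tau^k\varphi'(\tau)$ is non-decreasing near $0$. Fix $T\ge2$ and put $R=\sqrt{1+T^2}$. For $t\le\tau\le Rt$ we then have
$$-\varphi'(\tau)\ge-R^{-k}\varphi'(t)\ge\frac{2\sigma^2}{kR^k\,t}.$$
For $|v|\le T\sigma$ and $r=|1+iv/\sigma|\in[1,R]$, it follows that
$$|G_t(iv)|\ll_T\frac{E(tr)}{E(t)}\le\exp\Big(-\frac{\sigma^2(r-1)}{kR^k}\Big)\le\exp\Big(-\frac{v^2}{kR^k(R+1)}\Big).$$

*Conclusion.* Put $u=t(x-\xi)$ in (6) and integrate against the finite measure $e^{u}\,d\mu(\xi)$. This gives (5) with $\mu([0,x])$ in place of the sum and with $H(s)=F(ts)e^{xts}$. Step 3 now applies unchanged and yields $\mu([0,x])\sim M/(2\sqrt\pi\,\sigma)$, as claimed. ∎

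Unlike Ingham's formulation, Theorem 3 does not require $\varphi$ and $\chi$ to be holomorphic. For example, it applies to $\varphi(t)=\gamma t^{-p}$ and $\chi=\lambda L$ for all $\gamma,p,\lambda>0$.
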